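# On the Optimality of Compression for Downlink Cloud Radio Access Networks with Base Station Cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian downlink of a cloud radio access network in which a central processor serves $L$ users through $N$ base stations (BSs) that may confer over rate-limited links. We prove converses that match the compression strategy in two settings. In the first, the BSs use independent Gaussian codebooks that the users do not know. We determine the capacity region exactly, for all $N$ and $L$, all channel matrices, and all link capacities. In the second, the codes are unrestricted, and the channel undergoes isotropic fading that only the central processor knows completely. The same region is then the capacity region up to a total gap, summed over all users, that is logarithmic in the number of antennas and in the signal-to-noise ratio. Finally, for large networks of single-antenna nodes in i.i.d. Rayleigh fading, we obtain the limiting sum capacity per BS from a scalar fixed-point equation. In this limit, no code and no amount of BS cooperation improves on compression.

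## I. Introduction

In the downlink of a cloud radio access network (C-RAN), a central processor reaches its users through base stations (BSs), to which it is connected by fronthaul links of finite capacity. Two families of schemes compete for these links:

- In *data sharing*, the links carry messages, and each BS encodes what it receives [2].
- In *compression*, the central processor computes the channel inputs, and the links carry quantized versions of them [3], [4]. Distributed decode–forward (DDF) [5] is a general form of this idea [6].

Wang, Wigger, and Zaidi [1] generalized both families to cooperating BSs and showed that neither dominates the other. Deciding when one of them is optimal requires a converse, and few are available. With one user, the capacity is known in certain parameter ranges [7], [8]; see [9] for bounds with cooperation. With two users, there is an improved sum-rate bound [10]. General networks have only been compared with the cut-set bound. The gap is at most $L/2+\min\{N,L\log_2N\}/2$ bits with cooperation [1], and at most $\frac12\log_2(eNL)$ bits per user without it [11]. Neither gap vanishes per user. Under fading, the two families have been compared numerically [12].

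The uplink is better understood. Using the oblivious-relaying model of [13], Estella Aguerri, Zaidi, Caire, and Shamai [14] found its capacity region when the wireless transmitters use Gaussian codebooks that the wireless receivers do not know. Liu, Liu, Patil, and Yu [15] proved a duality between particular *achievable* regions of the uplink and the downlink. To our knowledge, no matching converse was known for the downlink.

Our contributions are as follows.

1. We determine the capacity region of the downlink counterpart of the model of [14], with arbitrary BS cooperation (Theorem 1). As consequences, uplink–downlink duality holds for the capacity region, and dirty paper coding followed by multivariate compression achieves the sum capacity.
2. We remove every restriction on the code when the fading is isotropic and its orientation is known only to the central processor. The region of Theorem 1 is then tight up to a total gap that is logarithmic in the number of antennas (Theorem 2).
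3. We find the limiting sum capacity per BS of large networks in i.i.d. Rayleigh fading, again over all codes (Theorem 3).

The main observation is that a fronthaul cut bounds the relative entropy between the channel input and a Gaussian measure. We solve the broadcast problem under such constraints by means of an extremal inequality. Its proof builds on the channel enhancement of Weingarten, Steinberg, and Shamai [16], and on the use of the dual uplink to choose the enhanced noise [17], [18].

We do not determine the unrestricted capacity for a fixed channel known to all nodes. Our unrestricted results also do not cover users that know their own channel vectors exactly.

Section II states the problem. Section III treats Gaussian codebooks, Section IV unrestricted codes, and Section V large networks. The longer proofs are in the appendices.

### A. Notations

Logarithms are natural and all signals are real. We write $[N]=\{1,\dots,N\}$, $M^\ell=(M_1,\dots,M_\ell)$, and $X_{\mathcal T}=(X_k:k\in\mathcal T)$. The symbol at time $i$ is $X[i]$, and $X^n$ is the whole sequence. The Euclidean and operator norms are $\|\cdot\|$, and the Frobenius norm is $\|\cdot\|_F$. The relative entropy $D(P_{X|M}\|\gamma)$ is averaged over $M$.

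## II. Problem Statement

BS $k\in[N]$ has $m_k$ antennas and power $P_k>0$, and $m=\sum_km_k$. Each user $\ell\in[L]$ may have any number of antennas. The link from the central processor to BS $k$ has capacity $C_k$, and the link from BS $j$ to BS $k$ has capacity $C_{kj}$. The capacity entering a set $\mathcal T$ of BSs is the submodular function
$$C(\mathcal T)=\sum_{k\in\mathcal T}C_k+\sum_{k\in\mathcal T}\sum_{j\notin\mathcal T}C_{kj}.$$
We assume that every BS is reachable, that is, $C(\mathcal T)>0$ for $\mathcal T\ne\emptyset$.

The messages $M_1,\dots,M_L$ are independent and uniform, with rates $R_1,\dots,R_L$. A code of length $n$ has three phases.

1. The central processor, which may randomize, sends an index of rate $C_k$ to each BS $k$.
2. The BSs confer for finitely many rounds, with total rate at most $C_{kj}$ from BS $j$ to BS $k$.
3. BS $k$ transmits $X_k^n$, subject to $\mathbb E\|X_k^n\|^2\le nP_k$.

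User $\ell$ observes
$$Y_\ell[i]=G_\ell[i]\,O[i]\,X[i]+Z_\ell[i],\tag{1}$$
where $X[i]\in\mathbb R^m$ stacks the inputs and the noise is i.i.d. standard Gaussian. The matrices $G[i]$, with row blocks $G_\ell[i]$, are i.i.d. copies of a matrix $G$ with $\mathbb E\log(1+\|G\|)<\infty$. A constant $G$ is allowed. All nodes know $G^n$ in advance, and they may share randomness. Achievability and the capacity region are defined as usual, through the average error probability. We consider two models.

**Model A (Gaussian codebooks).** Here $O[i]=I$. BS $k$ uses the indices it has received to address a random codebook. Given $G^n$ and the shared randomness, the $N$ codebooks are independent of each other and of the messages. Each codeword of BS $k$ has the law
$$\gamma_k=\bigotimes_{i=1}^n\mathcal N(0,s_k[i]I),\tag{2}$$
where the designer chooses the variances $s_k[i]>0$ as functions of $G^n$. Codewords within one codebook may be dependent. The central processor knows all codebooks. The conferencing maps and the decoders do not depend on them, and are otherwise arbitrary. We write $\gamma_{\mathcal T}=\bigotimes_{k\in\mathcal T}\gamma_k$.

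**Model B (isotropic fading).** Here $O[i]=\operatorname{diag}(O_1[i],\dots,O_N[i])$. The blocks are independent Haar-distributed $m_k\times m_k$ orthogonal matrices, independent of $G^n$. Only the central processor knows $O^n$, which it learns in advance. The code is unrestricted.

*Remark 1.* Model B covers every fading law that is invariant under rotations of each BS array, such as Rayleigh fading with arbitrary path losses between BSs and users. The matrix $G$ then represents the inner products between the users' channel vectors at each BS. ◊

Let $W_{\mathcal T}$ collect the indices that enter $\mathcal T$ from the central processor or from other BSs. It takes at most $e^{nC(\mathcal T)}$ values. Together with the information known to all nodes, it determines every index received by a BS in $\mathcal T$.

## III. Layered Compression Scheme

### A. Performance

The scheme builds the channel input from $N+L$ independent Gaussian layers. A user's layer is a dirty paper codeword, and a BS's layer is quantization noise. The two kinds of layers may be interleaved, as in successive decoding for the uplink [19].

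A *configuration* is an ordering of the $N+L$ users and BSs, together with $m\times m$ matrices $K_1,\dots,K_{N+L}\succeq0$ such that:

- $K_j$ vanishes on the rows and columns of every BS placed before position $j$;
- if BS $k$ is at position $j$, then the diagonal block $(K_j)_{kk}$ is nonsingular.

Let $\Sigma_j=\sum_{i>j}K_i$. For user $\ell$ at position $j$, define the rate
$$\rho_\ell=\frac12\log\frac{\det(I+G_\ell\Sigma_{j-1}G_\ell^T)}{\det(I+G_\ell\Sigma_jG_\ell^T)}.$$
For BS $k$ at position $j$, define the power and the description rate
$$v_k=\operatorname{tr}(\Sigma_0)_{kk},\qquad c_k=\frac{m_k}2\log\frac{v_k}{m_k}-\frac12\log\det(K_j)_{kk}\ \ge0.$$

A *policy* consists of a finite time-sharing variable $Q$, an ordering for each value of $Q$, and matrices $K_j$ that depend measurably on $(Q,G)$. Let $\mathcal R$ be the closure of the set of $R\ge0$ for which some policy satisfies
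$$R_\ell\le\mathbb E\rho_\ell,\qquad \mathbb Ev_k\le P_k,\qquad \sum_{k\in\mathcal T}\mathbb Ec_k\le C(\mathcal T)\qquad\text{for all }\ell,k,\mathcal T.\tag{3}$$

We also give a dual description. For $d\in(0,\infty)^N$, $\theta\in(0,1)^N$, matrices $p_\ell\succeq0$, and sets $\mathcal D\subseteq[L]$ and $\mathcal T\subseteq[N]$, put
$$\varphi(\mathcal D,\mathcal T)=\frac12\log\det\Big(I+\Theta_{\mathcal T}\sum_{\ell\in\mathcal D}G_\ell^Tp_\ell G_\ell\Big)+\sum_{k\in\mathcal T}\frac{m_k}2\log(1-\theta_k).$$
Here $\Theta_{\mathcal T}$ is block diagonal, with $k$th block $(\theta_k/d_k)I$ for $k\notin\mathcal T$ and $0$ for $k\in\mathcal T$. For weights $\mu\in[0,\infty)^L$ and $\lambda\in(0,\infty)^N$, let $\mathcal D(t)=\{\ell:\mu_\ell>t\}$ and $\mathcal T(t)=\{k:\lambda_k>t\}$. Define
$$\psi(\theta,p)=\int_0^\infty\varphi(\mathcal D(t),\mathcal T(t))\,dt-\frac12\sum_\ell\operatorname{tr}p_\ell,\qquad J(G;\mu,\lambda,d)=\sup_{\theta,p}\psi(\theta,p),$$
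$$\Upsilon(\mu)=\inf_{\lambda,d>0}\Big\{\int_0^\infty C(\mathcal T(t))\,dt+\frac12\sum_kd_kP_k+\mathbb EJ(G;\mu,\lambda,d)\Big\}.\tag{4}$$

**Theorem 1.** *The capacity region of Model A is $\mathcal R$. Moreover, $\max_{R\in\mathcal R}\sum_\ell\mu_\ell R_\ell=\Upsilon(\mu)$ for all $\mu\ge0$.*

The following two consequences are proved in Appendix C.

**Corollary 1.** *The sum capacity of Model A is achieved by orderings that place all users before all BSs, that is, by dirty paper coding followed by multivariate compression [4], with time sharing.*

**Corollary 2.** *Let $G$ be constant, with every $G_\ell\neq0$. Let $\mathcal U(d)$ be the closure of the set of $R\ge0$ such that*
$$\sum_{\ell\in\mathcal D}R_\ell\le C(\mathcal T)+\mathbb E\,\varphi(\mathcal D,\mathcal T)\qquad\text{for all }\mathcal D\subseteq[L],\ \mathcal T\subseteq[N],\tag{5}$$
*for some $(\theta,p)$ depending on a finite time-sharing variable, with $\mathbb E\sum_\ell\operatorname{tr}p_\ell\le\sum_kd_kP_k$. Then $\mathcal R=\bigcap_{d>0}\mathcal U(d)$.*

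*Remark 2.* For single-antenna BSs without cooperation, the constraints (5) have the form of the uplink region of [14], with channel $G^T$ and noise variances $d_k$. Under a sum power constraint, the same proofs apply with all $d_k$ equal, and the capacity region is $\mathcal U(1,\dots,1)$. ◊

*Remark 3.* Model A contains the generalized compression and DDF codes of [6] with Gaussian input marginals and arbitrary auxiliary variables. It excludes the common codewords of [1], and the restriction has a cost. For one single-antenna BS and one user with $G=1$, Theorem 1 gives the concave envelope of $\frac12\log\frac{1+P}{1+Pe^{-2C}}$, whereas unrestricted codes achieve $\min\{C,\frac12\log(1+P)\}$. ◊

### B. Coding Scheme

The *idle* configuration gives each user the layer $0$ and each BS a small multiple of the identity on its own antennas. It has $c_k=0$ and arbitrarily small powers. By time sharing with it, we may assume that the power and cut constraints in (3) are strict. The values of $Q$ are handled in separate subblocks, so we describe one subblock.

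We use rejection sampling, in the spirit of [20]. Suppose that a target law of a sequence $B$, given a variable $A$, has density $f(A,\cdot)$ with respect to $\gamma$. Suppose also that, under the target law, $\log f(A,B)\le nr'$ with probability tending to one. Take $\lceil e^{nr}\rceil$ independent samples from $\gamma$, where $r>r'$. Accept each with probability $e^{-nr'}f\,\mathbb 1\{f\le e^{nr'}\}$, and select the first accepted sample.

Given $A$, the selected sample has the target law conditioned on an event of probability $z(A)$, and $z(A)\to1$ in probability. No sample is accepted with probability at most $\exp(-e^{n(r-r')}z(A))$. The selection therefore reproduces the target up to $o(1)$ in total variation. For memoryless targets, any $r$ above the mean per-symbol relative entropy suffices.

*Central processor.* The target is a family of independent layers $V_j[i]\sim\mathcal N(0,K_j(G[i]))$. They are generated in order.

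If BS $k$ is at position $j$, draw its codebook i.i.d. from (2), with $s_k[i]=v_k(G[i])/m_k$. Select a codeword to serve as the $k$th block of $V_1+\dots+V_j$. Then draw the other coordinates of $V_j$ from their conditional law. The mean relative entropy is $\mathbb Ec_k$, so any index rate above $\mathbb Ec_k$ suffices.

If user $\ell$ is at position $j$, use Costa's auxiliary variable [21]:
$$S=G_\ell\sum_{i<j}V_i,\qquad U=V_j+FS,\qquad F=K_jG_\ell^T(I+G_\ell\Sigma_{j-1}G_\ell^T)^{-1}.$$
For each message, draw a bin of i.i.d. codewords from the law of $U^n$ given $G^n$, at a rate $\tilde R_\ell>I(U;V^{j-1}|G)$. Select a codeword from the bin of $M_\ell$, and set $V_j=U-FS$. The required rate is finite, because it is at most $\frac12\mathbb E\log\det(I+G_\ell\Sigma_0G_\ell^T)$.

*BSs.* The index rates can be chosen to satisfy all cut constraints strictly. By the max-flow min-cut theorem, the indices can be routed to their BSs. Each BS transmits its codeword. Later layers vanish on its antennas, so $X=\sum_jV_j$.

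If a selected codeword has energy above $n(P_k-\epsilon)$, for a small fixed $\epsilon>0$, the central processor names a spare, uninspected codeword instead. This has probability $o(1)$, and the spare codeword has uniformly integrable energy per symbol. The power constraints therefore hold for large $n$.

*Decoding and analysis of error probability.* User $\ell$ looks for a bin containing a codeword whose information density with $Y_\ell^n$, given $G^n$, exceeds $n(R_\ell+\tilde R_\ell+\epsilon)$. The wrong bins are independent of $Y_\ell^n$ given $G^n$, so one of them passes with probability $O(e^{-n\epsilon})$. The selected codeword passes with probability tending to one if $R_\ell+\tilde R_\ell+\epsilon<I(U;Y_\ell|G)$.

Given $G$, the vector $U-FY_\ell=V_j-F(Y_\ell-S)$ is the error in estimating $V_j$ from $Y_\ell-S$, and it is independent of $Y_\ell$. Taking entropies on the range of $K_j$, we get
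$$I(U;Y_\ell|G)-I(U;V^{j-1}|G)=I(V_j;Y_\ell-S\,|\,G)=\mathbb E\rho_\ell .$$
Hence $\mathcal R$ is achievable in Model A. It is also achievable in Model B: the central processor runs the same scheme on the rotated BS codebooks, which are again i.i.d. with law (2).

### C. Converse

The converse rests on two lemmas, proved in Appendices A and B. Number the users so that $\mu_1\ge\dots\ge\mu_L$, and let $\lambda,d>0$.

**Lemma 1 (extremal inequality).** *Fix matrices $G[i]$ and variances $s_k[i]>0$. Let $M^L$ be discrete, and let $(M^L,X^n)$ have any joint law with $\mathbb E\|X^n\|^2<\infty$ and $D(P_{X^n|M^L}\|\gamma_{[N]})<\infty$. Let $Y_\ell[i]=G_\ell[i]X[i]+Z_\ell[i]$. Then*
$$\sum_\ell\mu_\ell I(M_\ell;Y_\ell^n|M^{\ell-1})\le\int_0^\infty D\big(P_{X^n_{\mathcal T(t)}|M^L}\big\|\gamma_{\mathcal T(t)}\big)dt+\frac12\sum_kd_k\mathbb E\|X_k^n\|^2+\sum_{i=1}^nJ(G[i];\mu,\lambda,d).$$

**Lemma 2.** *Fix $G$, and order the users and BSs by decreasing weights $\mu_\ell$ and $\lambda_k$, breaking ties arbitrarily. Over the configurations with this ordering,*
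$$\sup\Big\{\sum_\ell\mu_\ell\rho_\ell-\sum_k\lambda_kc_k-\frac12\sum_kd_kv_k\Big\}\ge J(G;\mu,\lambda,d).\tag{6}$$

*Proof of Theorem 1.* Take a code for Model A, and condition on $G^n$ and the shared randomness. For each fixed value of $W_{\mathcal T}$, the codewords addressed in $\mathcal T$ have joint law $\gamma_{\mathcal T}$. A union bound over these values gives
$$\mathbb P(X^n_{\mathcal T}\in\mathcal B\mid M^L)\le e^{nC(\mathcal T)}\gamma_{\mathcal T}(\mathcal B)$$
for every measurable set $\mathcal B$. Hence
$$D(P_{X_{\mathcal T}^n|M^L}\|\gamma_{\mathcal T})\le nC(\mathcal T).\tag{7}$$
Apply Lemma 1, average over the conditioning, and use Fano's inequality. Every achievable $R$ then satisfies $\sum_\ell\mu_\ell R_\ell\le\Upsilon(\mu)$.

The set $\mathcal R$ is convex, compact, and closed under decreasing coordinates. It remains to show that its support function is at least $\Upsilon(\mu)$.

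The vectors $(\mathbb E\rho,\mathbb Ec,\mathbb Ev)$ of the policies with finite costs form a convex set, and the idle policy is strictly feasible. By Lagrange duality, there are $y_{\mathcal T}\ge0$ and $d_k\ge0$ such that, with $\lambda_k=\sum_{\mathcal T\ni k}y_{\mathcal T}$,
$$\max_{R\in\mathcal R}\sum_\ell\mu_\ell R_\ell=\sum_{\mathcal T}y_{\mathcal T}C(\mathcal T)+\frac12\sum_kd_kP_k+\sup\mathbb E\Big[\sum_\ell\mu_\ell\rho_\ell-\sum_k\lambda_kc_k-\frac12\sum_kd_kv_k\Big].\tag{8}$$
The Lovász extension of a submodular function that vanishes at $\emptyset$ is convex and positively homogeneous [22]. So the first sum is at least $\int_0^\infty C(\mathcal T(t))dt$.

Adding $\epsilon>0$ to all $\lambda_k$ and $d_k$ can only decrease the supremum in (8). For these positive multipliers, fix a countable dense family of configurations with the ordering of Lemma 2. For each $G$, choose the first one for which the objective in (6) exceeds $J-\epsilon$. This policy is measurable. It has finite costs, because $J\ge0$ and $\rho_\ell\le\frac m2\log(1+\|G\|^2\sum_kv_k)$.

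Thus the supremum in (8) is at least $\mathbb EJ(G;\mu,\lambda+\epsilon,d+\epsilon)-\epsilon$. The other terms in (4) are continuous in $(\lambda,d)$, so letting $\epsilon\to0$ completes the proof. ∎

## IV. Unrestricted Codes under Isotropic Fading

### A. Performance

Let $G^{(k)}$ denote the columns of $G$ that belong to BS $k$, and let $\mathrm{snr}=\sum_kP_k\|G^{(k)}\|^2$.

**Theorem 2.** *Consider Model B with all $m_k\ge4$. The region $\mathcal R$ is achievable. Conversely, for every achievable $R$ there is $R'\in\mathcal R$ with $R'\le R$ and*
$$\sum_{\ell=1}^L(R_\ell-R'_\ell)\le N\Big(7+\mathbb E\log\big(m(m+\mathrm{snr})\big)\Big).$$

*Remark 4.* The gap is a total over all users, and it does not depend on the link capacities. If $N$ is fixed and $\mathbb E\,\mathrm{snr}$ grows polynomially in $m$, the gap is $O(\log m)$. The capacity region per antenna is therefore determined exactly as the arrays grow. ◊

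We prove a more general statement, which is needed in Section V.

**Proposition 1.** *Modify Model B so that $(G,O)$ is constant over blocks of $\tau$ symbols and i.i.d. across blocks. Give all nodes side information about the fading, namely any function of $(G^n,O^n)$ that takes at most $e^{nB/\tau}$ values. Suppose that $\tau=1$ or $N=1$, and that all $m_k\ge2\tau+2$. Then every achievable $R$ satisfies, for all $\mu\ge0$,*
$$\sum_\ell\mu_\ell R_\ell\le\Upsilon(\mu)+\Big(\max_\ell\mu_\ell\Big)\Delta,\qquad\Delta=N\tau\Big(7+\mathbb E\log\frac{m(m+\mathrm{snr})}{\tau^2}\Big)+\frac{2B}\tau.$$

By Theorem 1, the right side is the support function of $\mathcal R+\{x\ge0:\sum_\ell x_\ell\le\Delta\}$. Theorem 2 is therefore the case $\tau=1$, $B=0$.

### B. Proof of Proposition 1

The rotation makes the direction of any fixed codeword uniform. We add a random scale and a little noise to make the codeword Gaussian, and then establish a version of (7). The factorization into a direction and a scale is familiar from noncoherent channels [23].

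Assume that $\mu_1=\max_\ell\mu_\ell>0$. We need two properties of $J$. First, if $\lambda_k\ge\mu_1$, then $\theta_k$ enters $\psi$ only through $\frac12\lambda_km_k\log(1-\theta_k)$, whose supremum is zero. So the infimum in (4) may be restricted to $\lambda_k\le\mu_1$. Second, for $\kappa\ge1$,
$$J(G;\mu,\lambda,d/\kappa)\le J(G;\mu,\lambda,d)+\tfrac12\mu_1m\log\kappa.\tag{9}$$
Below, we condition on $G^n$ and the shared randomness, and average over them at the end.

*Step 1: a quantized scale.* Fix BS $k$ and one block, and let $X$ be its $m_k\times\tau$ input. Write $X=UT$, where $U$ has $\tau$ orthonormal columns and $U,T$ are functions of $X$. Let $\Gamma_0$ be a fresh standard Gaussian $m_k\times\tau$ matrix, and put
$$\chi=(\Gamma_0^T\Gamma_0)^{1/2},\qquad\Gamma=O_kU\chi,\qquad\epsilon=\frac\tau{2m+\tau},\qquad\delta^2=\frac{\epsilon P_k}{m+\mathrm{snr}}.$$
Round the entries of $\sqrt{m_k}\,\chi^{-1}T/\delta$ to the nearest integers to obtain a matrix $q$, and let $\sigma=\delta q/\sqrt{m_k}$. Then
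$$O_kX=\Gamma\sigma+E,\qquad E=\Gamma(\chi^{-1}T-\sigma).$$

We use the standard facts $\mathbb E\|\chi\|^2\le(\sqrt{m_k}+\sqrt\tau)^2+1\le4m_k$ and $\mathbb E\chi^{-2}=I/(m_k-\tau-1)\preceq2I/m_k$. Rounding at most doubles an absolute value. Hence
$$\mathbb E\|E\|_F^2\le\tau^2\delta^2,\qquad\mathbb E\|q\|_F^2\le8\,\mathbb E\|X\|_F^2/\delta^2.\tag{10}$$

Put $\Lambda=m(m+\mathrm{snr})/\tau^2\ge1$ and $x=\mathbb E\|X\|_F^2/(\tau P_k)$. The maximum-entropy bound for integer vectors, together with $2m+\tau\le\frac52m$, gives
$$H(q)\le\frac{\tau^2}2\log\Big(2\pi e\,\Lambda\big(20x+\tfrac1{12}\big)\Big).$$
The average of $x$ over the blocks and the conditioning is at most one. Let $S$ consist of the side information and all the matrices $q$. By Jensen's inequality, on average,
$$H(S)\le\frac{nN\tau}2(6+\mathbb E\log\Lambda)+\frac{nB}\tau.\tag{11}$$

*Step 2: a relative entropy bound.* With another fresh standard Gaussian matrix $V$, define
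$$X'=\frac{O_kX+\delta V}{\sqrt{1-\epsilon}}=\frac{\Gamma\sigma+\delta V'}{\sqrt{1-\epsilon}},\qquad V'=V+E/\delta.$$
Let $\gamma^S$ be the law under which these matrices are independent across BSs and blocks, with i.i.d. rows $\mathcal N\big(0,(\sigma^T\sigma+\delta^2I)/(1-\epsilon)\big)$.

Given $(M^L,S,W_{\mathcal T})$, the matrices $U$, $T$, and $\sigma$ of the BSs in $\mathcal T$ are fixed. So $X'_{\mathcal T}$ is a fixed function of $(O_{\mathcal T},\chi_{\mathcal T},V'_{\mathcal T})$. If these three arguments were independent, with the laws of $O_{\mathcal T}$, $\chi_{\mathcal T}$, and $V_{\mathcal T}$, each $\Gamma$ would be standard Gaussian by the polar decomposition. The output would then have law $\gamma^S_{\mathcal T}$. Convexity, data processing, and the chain rule give
$$\begin{aligned}D(P_{X'_{\mathcal T}|M^L,S}\|\gamma_{\mathcal T}^S)&\le I(O_{\mathcal T},\chi_{\mathcal T};M^L,S,W_{\mathcal T})+\sum\frac{\mathbb E\|E\|_F^2}{2\delta^2}\\&\le nC(\mathcal T)+H(S)+\frac{nN\tau}2.\end{aligned}\tag{12}$$
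The sum runs over the blocks and the BSs in $\mathcal T$. The last step uses (10) and the independence of $M^L$ and $(O,\chi)$.

*Step 3: comparison of the channels.* Let $Y'_\ell=G_\ell X'+Z'_\ell$, with fresh standard Gaussian noise. Then $\sqrt{1-\epsilon}\,Y'_\ell$ equals $G_\ell OX$ plus Gaussian noise that is independent of $(M^L,S,OX)$. By the choice of $\delta$, this noise has covariance at most $I$. So $Y_\ell$ is a degraded version of $Y'_\ell$. Fano's inequality and the chain rule for $I(M^L;S)$ give
$$n\sum_\ell\mu_\ell R_\ell\le\sum_\ell\mu_\ell I(M_\ell;Y_\ell'^n|M^{\ell-1},S)+\mu_1H(S)+o(n).\tag{13}$$
The average power of $X'_k$ is at most $\kappa P_k$, where $\kappa=(1+\epsilon)/(1-\epsilon)=1+\tau/m$.

If $\tau=1$, then $\gamma^S$ has the form (2). If $N=1$, multiply each block of $X'$ and $Y'$ on the right by an orthogonal matrix that diagonalizes $\sigma^T\sigma$. This brings $\gamma^S$ into the form (2). It preserves the channel, the energy, and all information quantities given $S$.

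Now apply Lemma 1 conditionally on $S$, with multipliers $\lambda_k\le\mu_1$ and $d/\kappa$. By (9), (12), and (13),
$$\sum_\ell\mu_\ell R_\ell\le\Upsilon(\mu)+\mu_1\Big(\frac{2H(S)}n+\frac{N\tau}2+\frac\tau2\Big)+o(1).$$
Substituting (11) proves the proposition. ∎

## V. Large Networks in Rayleigh Fading

Consider $N$ single-antenna BSs, each with power $P>0$ and fronthaul capacity $C>0$, and $L$ single-antenna users. The channel is $Y=\mathsf HX+Z$, where $\mathsf H$ has i.i.d. $\mathcal N(0,1/N)$ entries and is redrawn independently every $\tau$ symbols. The central processor knows the fading in advance. The other nodes receive $B$ nats of side information about it per block, as in Proposition 1. The codes and the cooperation capacities are arbitrary.

Let $L/N\to\beta\in(0,\infty)$. For $y>0$ and $x=y/\beta$, the quantity $\frac1{2N}\log\det(I+x\mathsf H^T\mathsf H)$ converges in mean to [24]
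$$F(y)=\frac12\Big[\beta\log(1+x-f)+\log(1+\beta x-f)-\frac fx\Big],$$
where
$$f=\frac14\Big(\sqrt{1+x(1+\sqrt\beta)^2}-\sqrt{1+x(1-\sqrt\beta)^2}\Big)^2.$$
Set $F(0)=0$. Let $r(c,v)$ be the unique solution in $[0,c]$ of
$$r=F\Big(v\big(1-e^{-2(c-r)}\big)\Big),\tag{14}$$
and let $r^*$ be the least concave majorant of $r$ on $[0,\infty)^2$.

**Theorem 3.** *Suppose that $\tau=o(N)$ and $B=o(N^2)$. Then, for any cooperation capacities, the sum capacity satisfies*
$$\lim_{N\to\infty}\frac{C_{\rm sum}}N=r^*(C,P).$$
*Compression achieves this limit without cooperation, and without any channel knowledge at the BSs or the users.*

The proof is in Appendix D.

*Remark 5.* In (14), each link spends $r$ on data, and the remainder $c-r$ determines the fraction of the power that is useful. An equation of this form was obtained in [25] as an achievable rate for the uplink. Here it gives the capacity of the downlink over all codes. ◊

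## Appendix A: Proof of Lemma 1

We write the proof for $n=1$. For general $n$, construct the matrices below separately for each $(G[i],s[i])$, and apply the same argument to the stacked vector $X^n$ and their direct sums. All dimensions, traces, and log-determinants then add over $i$.

*Dual covariances.* Order the nodes by decreasing weight $w_1\ge\dots\ge w_{N+L}$, keeping the users in their given order. Put $w_{N+L+1}=0$ and $a_j=w_j-w_{j+1}$. Let $\mathcal D_j$ and $\mathcal T_j$ be the users and the BSs among the first $j$ nodes. Let $\mathcal S_j$ be the set of antennas outside $\mathcal T_j$, and let $\nu_j=|\mathcal S_j|$. Define
$$A=\operatorname{diag}\big((d_k+\lambda_k/s_k)I_{m_k}\big),\qquad\theta_k=\frac{d_k}{d_k+\lambda_k/s_k}.\tag{15}$$

Let $\Pi_j$ be the principal submatrix of $A+\sum_{\ell\in\mathcal D_j}G_\ell^Tp_\ell G_\ell$ on $\mathcal S_j$. Put $f_j=\frac12\log\det\Pi_j$, and let $\Phi_j$ be $\Pi_j^{-1}$ padded with zeros to size $m\times m$.

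The matrix $\Phi_j$ is a posterior covariance. Start from $\mathcal N(0,A^{-1})$, observe the antennas of $\mathcal T_j$ exactly, and observe the images under $p_\ell^{1/2}G_\ell$, $\ell\in\mathcal D_j$, in unit noise. Consequently $A^{-1}=\Phi_0\succeq\Phi_1\succeq\dots\succeq\Phi_{N+L}=0$.

Since $\sum_{j:k\in\mathcal T_j}a_j=\lambda_k$, the definition of $\psi$ gives
$$\psi(\theta,p)=\sum_{j\ge1}a_jf_j-w_1f_0-\frac12\sum_\ell\operatorname{tr}p_\ell+\sum_k\frac{\lambda_km_k}2\log\frac{\lambda_k}{s_k}.\tag{16}$$
This is concave in $p$ and tends to $-\infty$ as $p$ grows. Fix a maximizer $p$, and put $\Omega_j=\sum_{i\ge j}a_i\Phi_i$. For user $\ell$ at position $j$, the optimality conditions read
$$G_\ell\Omega_jG_\ell^T\preceq I,\qquad(I-G_\ell\Omega_jG_\ell^T)\,p_\ell=0.\tag{17}$$
Also, $\operatorname{tr}(A\Phi_j)=\nu_j-\sum_{\ell\in\mathcal D_j}\operatorname{tr}(p_\ell G_\ell\Phi_jG_\ell^T)$. Multiplying by $a_j$, summing, and using (17), we obtain
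$$\operatorname{tr}(A\Omega_1)=mw_1-\sum_k\lambda_km_k-\sum_\ell\operatorname{tr}p_\ell.\tag{18}$$

*An enhanced channel.* Let $\xi_i\sim\mathcal N(0,\Phi_i)$ be independent of each other and of $(M^L,X)$. Put $\tilde Z_j=\sum_{i\ge j}\sqrt{a_i}\,\xi_i$, which has covariance $\Omega_j$. Define
$$\eta_j=h(X+\tilde Z_j|M_{\mathcal D_j}),\qquad\eta'_j=h(X+\tilde Z_j|M_{\mathcal D_{j-1}}).$$
The hypotheses make these entropies finite.

If user $\ell$ is at position $j$, then (17) shows that $Y_\ell$ is a degraded version of $X+\tilde Z_j$. So $I(M_\ell;Y_\ell|M^{\ell-1})\le\eta'_j-\eta_j$. If a BS is at position $j$, then $\eta'_j=\eta_j$. Therefore
$$\sum_\ell\mu_\ell I(M_\ell;Y_\ell|M^{\ell-1})\le w_1\eta_1'-\sum_j(w_j\eta_j-w_{j+1}\eta'_{j+1}).\tag{19}$$

We use the entropy power inequality in Lieb's form [26]. For independent vectors $U,V$ with densities and finite second moments, and for $t\in[0,1]$,
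$$h(\sqrt t\,U+\sqrt{1-t}\,V)\ge t\,h(U)+(1-t)h(V).$$
If $\mathcal S_j\neq\emptyset$, then $w_{j+1}>0$. Apply the inequality conditionally on $(X_{\mathcal T_j},M_{\mathcal D_j})$, with $t=w_{j+1}/w_j$. Take $U$ and $V$ to be the restrictions to $\mathcal S_j$ of $(X+\tilde Z_{j+1})/\sqrt{w_{j+1}}$ and $\xi_j$.

Both $\tilde Z_j$ and $\tilde Z_{j+1}$ vanish on $\mathcal T_j$. With $g(w)=\frac w2\log(2\pi ew)$ and $g(0)=0$, the chain rule gives
$$w_j\eta_j-w_{j+1}\eta'_{j+1}\ge a_jh(X_{\mathcal T_j}|M_{\mathcal D_j})+\nu_j\big(g(w_j)-g(w_{j+1})\big)-a_jf_j.\tag{20}$$
If $\mathcal S_j=\emptyset$, then (20) holds with equality. Note that $h(X_{\mathcal T_j}|M_{\mathcal D_j})\ge h(X_{\mathcal T_j}|M^L)$, and that
$$\sum_j\nu_j\big(g(w_j)-g(w_{j+1})\big)=\sum_km_k\big(g(w_1)-g(\lambda_k)\big).$$

Next, bound $\eta_1'$ by the cross-entropy with $\mathcal N(0,w_1A^{-1})$:
$$w_1\eta'_1\le m\,g(w_1)-\frac{mw_1}2-w_1f_0+\frac12\mathbb EX^TAX+\frac12\operatorname{tr}(A\Omega_1).\tag{21}$$
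Combining (18)–(21) and then using (16), we find
$$\sum_\ell\mu_\ell I(M_\ell;Y_\ell|M^{\ell-1})\le\psi(\theta,p)-\sum_ja_jh(X_{\mathcal T_j}|M^L)+\frac12\mathbb EX^TAX+\sum_k\frac{\lambda_km_k}2\log(2\pi s_k).$$
By (15), the last three terms add up to
$$\sum_ja_jD(P_{X_{\mathcal T_j}|M^L}\|\gamma_{\mathcal T_j})+\frac12\sum_kd_k\mathbb E\|X_k\|^2.$$
Since $\psi(\theta,p)\le J$, the lemma follows. ∎

## Appendix B: Proof of Lemma 2

Fix $\theta\in(0,1)^N$, and define $s$ by (15). Use the maximizer $p$ and the matrices of Appendix A, and set
$$K_j=w_j(\Phi_{j-1}-\Phi_j).$$
This is a configuration. Backward induction on $j$ gives
$$\Sigma_j=w_j\Phi_j-\Omega_j,\qquad\Sigma_{j-1}=w_j\Phi_{j-1}-\Omega_j.$$

Let user $\ell$ be at position $j$, and put $\Xi=G_\ell\Phi_{j-1}G_\ell^T$. The matrix inversion lemma gives $G_\ell\Phi_jG_\ell^T=\Xi(I+p_\ell\Xi)^{-1}$. By the second condition in (17),
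$$(I+G_\ell\Sigma_jG_\ell^T)(I+p_\ell\Xi)=I+G_\ell\Sigma_{j-1}G_\ell^T.$$
Hence $\rho_\ell=\frac12\log\det(I+p_\ell\Xi)=f_j-f_{j-1}$.

Let BS $k$ be at position $j$. Then $(K_j)_{kk}=\lambda_k(\Phi_{j-1})_{kk}$, and the Schur complement formula gives $\frac12\log\det(\Phi_{j-1})_{kk}=f_j-f_{j-1}$. Using $\log u\le u-1$, we obtain
$$-c_k\ge f_j-f_{j-1}+\frac{m_k}2\Big(1+\log\frac{\lambda_k}{s_k}\Big)-\frac{v_k}{2s_k}.$$

The objective in (6) is therefore at least
$$\sum_jw_j(f_j-f_{j-1})+\sum_k\frac{\lambda_km_k}2\Big(1+\log\frac{\lambda_k}{s_k}\Big)-\frac12\operatorname{tr}(A\Sigma_0).$$
By (18), $\operatorname{tr}(A\Sigma_0)=\sum_k\lambda_km_k+\sum_\ell\operatorname{tr}p_\ell$. After summation by parts, the last display equals (16). Taking the supremum over $\theta$ proves the lemma. ∎

## Appendix C: Proofs of Corollaries 1 and 2

*Corollary 1.* Take all $\mu_\ell=1$. By the first property of $J$ in Section IV-B, deleting the BSs with $\lambda_k>1$ does not change $J$. In the remaining network, Lemma 2 allows all users to be placed first. Append the deleted BSs with idle layers, whose powers tend to zero. Thus (6) holds over the orderings that place the users first. The argument following (8), restricted to these orderings, shows that they achieve $\Upsilon(1,\dots,1)$. ∎

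*Corollary 2.* It suffices to show that the support function of $\mathcal U(d)$ is the infimum in (4) restricted to the multipliers $(\lambda,\kappa d)$ with $\kappa>0$. Rescaling $p$ gives
$$J(G;\mu,\lambda,\kappa d)=\sup_{\theta,p}\Big\{\int_0^\infty\varphi(\mathcal D(t),\mathcal T(t))\,dt-\frac\kappa2\sum_\ell\operatorname{tr}p_\ell\Big\},$$
where $\varphi$ is formed with $d$. Integrating (5) along $(\mathcal D(t),\mathcal T(t))$ proves the upper bound.

For the lower bound, note that $R=0$ is strictly feasible with small $\theta$ and small $p_\ell\succ0$. Lagrange duality gives multipliers $y_{\mathcal D,\mathcal T}\ge0$ for (5) and $\kappa/2\ge0$ for the power constraint. The total weight $\mu'_\ell$ of the constraints containing user $\ell$ is at least $\mu_\ell$. Let $\lambda_k$ be the total weight of those containing BS $k$.

The function $\varphi$ is submodular in $\mathcal D\cup\mathcal T$. Indeed, up to a modular term it is the joint entropy of $X_{\mathcal T}$ and $(p_\ell^{1/2}G_\ell X+Z_\ell)_{\ell\in\mathcal D}$, for $X\sim\mathcal N(0,\Theta_\emptyset)$. So $\sum y_{\mathcal D,\mathcal T}(C+\varphi)$ is at least the Lovász extension of $C+\varphi$ at $(\mu',\lambda)$. Since $\varphi$ increases with $\mathcal D$, this is at least its value at $(\mu,\lambda)$, which is the integral of $C+\varphi$ along $(\mathcal D(t),\mathcal T(t))$. Since $\varphi$ decreases with $\mathcal T$, zero multipliers can be perturbed to positive ones as in Section III-C. ∎

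## Appendix D: Proof of Theorem 3

For $c,v>0$, the solutions of (14) are parametrized by $\theta\in(0,1)$ through
$$r=F(\theta v),\qquad c=r-\tfrac12\log(1-\theta).\tag{22}$$

*Converse.* The side information depends only on the fading. So $k$ independent copies of any code can be run on the channel with coherence time $k\tau$, at the same rates and with the same side information. Take $k=\max\{1,\lceil\sqrt B/\tau\rceil\}$. We may then assume that both $\tau=o(N)$ and $B/\tau=o(N)$.

Merge the BSs into one BS with $N$ antennas, power $NP$, and fronthaul capacity $NC$. This BS can simulate any conferencing. Reveal $\mathsf H\mathsf H^T$ to all nodes. By Remark 1, Proposition 1 applies, with
$$\Delta=\tau\Big(7+\mathbb E\log\frac{N^2(1+P\|\mathsf H\|^2)}{\tau^2}\Big)+\frac{2B}\tau=o(N).$$

Let $F_N(y)$ be the maximum of $\frac1{2N}\log\det(I+\mathsf H^Tp\mathsf H)$ over diagonal $p\succeq0$ with trace $Ny$. For $\lambda\in(0,1]$ and $d>0$, we obtain
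$$\frac{C_{\rm sum}}N\le\lambda C+\frac{dP}2+\mathbb E\sup_{\theta,v}\Big\{(1-\lambda)F_N(\theta v)+\frac\lambda2\log(1-\theta)-\frac{dv}2\Big\}+o(1).\tag{23}$$
Since $F_N(\kappa y)\le F_N(y)+\frac12\log\kappa$ for $\kappa\ge1$, the supremum may be restricted to $v\le1/d$.

Fix $y>0$, and put $x=Ny/L$ and $\Xi=x\mathsf H(I+x\mathsf H^T\mathsf H)^{-1}\mathsf H^T$. Concavity in $p$ gives
$$0\le F_N(y)-\frac1{2N}\log\det(I+x\mathsf H^T\mathsf H)\le\frac L{2N}\max_\ell\Big(\Xi_{\ell\ell}-\frac{\operatorname{tr}\Xi}L\Big).$$
The law of $\Xi$ is invariant under orthogonal conjugation, and $\|\Xi\|\le1$. By concentration on the sphere, the expected maximum is $O(\sqrt{\log L/L})$. Hence $F_N(y)\to F(y)$ in mean. These functions are monotone and $F$ is continuous, so $\mathbb E\sup_{y\le1/d}|F_N(y)-F(y)|\to0$. By (22) and (23),
$$\limsup_{N\to\infty}\frac{C_{\rm sum}}N\le\lambda C+\frac{dP}2+\sup_{c,v}\Big\{r(c,v)-\lambda c-\frac{dv}2\Big\}.$$
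Choose $(\lambda,d/2)\ge0$ to be a supergradient of $r^*$ at $(C,P)$. The right side is then at most $r^*(C,P)$. A value $\lambda>1$ can be replaced by $1$, because $r(c,v)\le c$. Zero multipliers are handled by taking limits.

*Achievability.* By interleaving, we may take $\tau=1$. Fix $\theta\in(0,1)$ and $v>0$, and let $x=\theta v/\beta$. Write $\mathbf h_j^T$ for the $j$th row of $\mathsf H$, and put
$$\Psi_j=\Big(I+x\sum_{i\le j}\mathbf h_i\mathbf h_i^T\Big)^{-1},\qquad b=\frac1{\mathbb E\,\mathbf h_1^T\Psi_L\mathbf h_1},\qquad a=b+(1-\theta)v.$$
Place the users first, with $K_j=a(\Psi_{j-1}-\Psi_j)$. Split $\Sigma_L=(1-\theta)v\Psi_L$ into BS layers by Cholesky factorization. Then $\Sigma_j=a\Psi_j-b\Psi_L$ for $j\le L$. We run the scheme of Section III-B with codebooks and decoders that do not depend on $\mathsf H$.

Since $\mathbb E\operatorname{tr}\Psi_L=N-xL/b$, each BS has mean power $\bar v=(1-\theta)v+xL/N$, which tends to $v$. Use i.i.d. $\mathcal N(0,\bar v)$ codebooks at the BSs. The selection rates add up to
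$$\frac N2\log\bar v-\frac12\mathbb E\log\det\Sigma_L=N(c+o(1)),$$
with $c$ as in (22). By symmetry, time sharing over the cyclic shifts of the BS order divides this total equally. No cooperation is needed.

Let $y_j=\mathbf h_j^T\Psi_{j-1}\mathbf h_j$. Given $\mathsf H$, user $j$ receives its own layer with variance
$$\sigma_j=\frac{axy_j^2}{1+xy_j}.$$
The later layers and the noise have total variance $1+\mathbf h_j^T\Sigma_j\mathbf h_j$. By the choice of $b$, its mean is $\bar n_j=a\,\mathbb E\frac{y_j}{1+xy_j}$. Put $\bar\sigma_j=\mathbb E\sigma_j$ and $\alpha_j=\bar\sigma_j/(\bar\sigma_j+\bar n_j)$, and use the scalar auxiliary variable
$$U_j=\mathbf h_j^TV_j+\alpha_j\mathbf h_j^T\sum_{i<j}V_i.$$
Given the earlier layers, it determines $V_j$, because $K_j$ has rank one.

Let $u_j=\mathbb EU_j^2$, and use an i.i.d. $\mathcal N(0,u_j)$ codebook. The selection rate is $\frac12\log u_j-\frac12\mathbb E\log\sigma_j$. Also,
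$$\omega_j:=\mathbb E(U_j-\alpha_jY_j)^2=\frac{\bar\sigma_j\bar n_j}{\bar\sigma_j+\bar n_j}.$$
The decoder thresholds the likelihood ratio of $\mathcal N(\alpha_jY_j,\omega_j)$ to $\mathcal N(0,u_j)$. For a wrong codeword, this ratio has mean one. For the selected codeword, its logarithm per symbol converges in probability to $\frac12\log(u_j/\omega_j)$. User $j$ therefore achieves every rate below
$$R_j=\frac12\log\Big(1+\frac{\bar\sigma_j}{\bar n_j}\Big)-\frac12\big(\log\bar\sigma_j-\mathbb E\log\sigma_j\big).\tag{24}$$

Given $\Psi_{j-1}$, the variable $y_j$ has mean $\operatorname{tr}\Psi_{j-1}/N$ and variance at most $2/N$. Changing one row of $\mathsf H$ changes this trace by at most one. The Efron–Stein inequality then gives $\operatorname{Var}y_j=O(1/N)$. Moreover,
$$\frac{\|\mathbf h_j\|^2}{1+x\|\mathsf H\|^2}\le y_j\le\|\mathbf h_j\|^2,$$
so $y_j$ and $\log y_j$ have second moments that are bounded uniformly in $j$ and $N$. The factor $a$ cancels in (24). It follows that $R_j=\frac12\mathbb E\log(1+xy_j)+o(1)$, uniformly in $j$. Summing over $j$,
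$$\frac1N\sum_jR_j=\frac1{2N}\mathbb E\log\det(I+x\mathsf H^T\mathsf H)+o(1)\longrightarrow F(\theta v).$$
Every point of (22) is thus achievable in the limit. Time sharing among these points and silence, together with the continuity of $r^*$ on $(0,\infty)^2$, gives $r^*(C,P)$. ∎
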